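# Hamiltonicity in time subexponential in the modular-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gajarský, Lampis and Ordyniak solved Partition into Paths, Hamiltonian Path and Hamiltonian Cycle in time $2^{O(k^2\log k)}n^{O(1)}$ on graphs of modular-width $k$. Later algorithms for the underlying many-visits travelling salesman problem are single-exponential in $k$. We give a deterministic polynomial-space algorithm whose dependence on $k$ is $2^{O(k(\log\log k)^2/\sqrt{\log k})}=2^{o(k)}$. It also handles digraphs and the many-visits problem with costs up to $2^{\sqrt k}$. The proof reduces these problems to the constraint satisfaction algorithm that follows from the recent refutations of the Exponential Time Hypothesis.

## 1. Introduction

Let $Q$ be a loopless digraph on $\{1,\dots,h\}$, and let $G_1,\dots,G_h$ be disjoint digraphs. The *substitution* $Q(G_1,\dots,G_h)$ is their union, together with all arcs from $G_i$ to $G_j$ whenever $ij$ is an arc of $Q$. The *modular-width* of a digraph is the least $k\ge2$ such that it can be built from single vertices by substitutions with $2\le h\le k$. We treat graphs as symmetric digraphs. An optimal expression can be obtained in linear time from the modular decomposition [6, 11, 14].

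Let $\mathrm{ham}(G)$ be the least number of vertex-disjoint paths covering $V(G)$. Logarithms are binary, and
$$\eta(k)=\frac{k(\log\log k)^2}{\sqrt{\log k}}\quad(k\ge4),\qquad \eta(k)=1\quad(k<4).$$

### Previous results

Gajarský, Lampis and Ordyniak [6] compute $\mathrm{ham}(G)$ and decide Hamiltonicity in time $2^{O(k^2\log k)}n^{O(1)}$. Their theorem extends a result of Lampis [9] for the more restrictive parameter neighbourhood diversity. Steiner and Wiederrecht [14] extended it to digraphs.

The problem solved at each substitution is a *many-visits TSP* on $k$ cities, with an interval of permitted visit numbers for each city. For exact visit numbers, the following bounds are known, up to polynomial factors.

| Authors | Time | Remarks |
|---|---|---|
| Cosmadakis and Papadimitriou [5] | $2^{O(k\log k)}$ | deterministic |
| Berger, Kozma, Mnich and Vincze [3] | $5^k$ | deterministic |
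| Kowalik, Li, Nadara, Smulewicz and Wahlström [8] | $4^k$ | deterministic |
| Kowalik et al. [8] | $2^kW$ | randomized, costs at most $W$ |

To our knowledge, no bound better than $2^k$ was known, even for Hamiltonian Cycle parameterized by neighbourhood diversity.

In 2026, preprints of Anthropic [2] and OpenAI [12] refuted the Exponential Time Hypothesis. Building on them, two groups solved Hamiltonian Cycle in time subexponential in the *number of vertices*.

- Ajaykrishnan, Lokshtanov, Saurabh and Xue [1] obtain randomized time $2^{O(n/\log^{1/2-\delta}n)}$ for every fixed $\delta\in(0,1/2)$.
- Koana, Kumabe and Nederlof [7] obtain deterministic time $2^{O(\eta(n))}$.

A sparse-graph algorithm of Tulsyan, quoted in [1], appears to save one factor $\log\log n$ when combined with the sparsification in these papers.

These bounds do not give time $2^{o(k)}n^{O(1)}$. They would require equivalent instances with $o(k\sqrt{\log k})$ vertices, while the kernel of [8] only guarantees $O(k^2)$ visits per city. Even writing down $O(k)$ arc multiplicities of that size takes order $k\log k$ bits.

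### New results

**Theorem 1.** Let $G$ be a graph or digraph with $n$ vertices, $m$ edges and modular-width $k$. One can compute $\mathrm{ham}(G)$, and decide whether $G$ has a Hamiltonian path or a Hamiltonian cycle, deterministically in polynomial space and time
$$2^{O(\eta(k))}\,n\log^{O(1)}n+O(m).$$

Thus the bound of [7] holds with the number of vertices replaced by the modular-width. Theorem 1 follows from a result on many-visits tours.

**Theorem 2.** Let an instance $I$ consist of a digraph on $k$ vertices, with loops allowed, integer arc costs in $[0,2^{\sqrt k}]$, and integers $1\le l_v\le u_v$ written in binary. One can compute the least cost of a closed walk visiting each $v$ between $l_v$ and $u_v$ times, or report that there is none. The algorithm is deterministic and uses time $2^{O(\eta(k))}+|I|^{O(1)}$ and polynomial space.

We do not address the colouring theorem of [6].

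### External results used

A Boolean constraint satisfaction problem (CSP) consists of Boolean variables and constraints. Each constraint is a predicate on a nonempty set of variables, called its *scope*. We use the following theorem as a black box. Its sources are recent preprints.

**Theorem A** ([7, Theorem 2.2], derived there from [2, 12]). Consider a Boolean CSP on $N\ge2$ variables. Suppose that every scope has size at most $N^{9/10}$, the scope sizes sum to $O(N)$, and every constraint can be evaluated in time $N^{O(1)}$. Then satisfiability can be decided deterministically in time $2^{O(N/\sqrt{\log N})}$ and polynomial space.

We also use standard facts about uncapacitated flows with integer supplies $b$ and nonnegative costs [13]. If a flow exists, an integral minimum-cost flow can be found in polynomial time. There is also one whose support is a forest, and its entries are at most $\|b\|_1$.

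### Method and credit

As in [3, 5], we write a solution as a connecting subgraph plus a flow. We first shrink the numbers by the proximity argument of [8]. We then adapt the sparsification of [1, 7] from Hamiltonian cycles to connected flows.

The main new step avoids encoding almost all flow values. We cut a connecting tree and the support of the flow, separately, into connected pieces of polylogarithmic size. The few values between pieces are guessed. Inside a piece, a constraint recomputes the flow from the piece's shape and short vertex labels.

It remains to check, with few bits, that the pieces form two consistently labelled partitions. We do this by repeatedly halving walks, in the style of pointer doubling. The grouping of CSP variables by pairs of vertex blocks follows the Set Cover algorithm of [7].

## 2. Reduction to connected transshipment

An instance of *Connected Transshipment*, a variant of the Connected Flow problem of [10], consists of:

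- a set $V$ of $n$ nodes;
- a set $A$ of arcs, which are ordered pairs of distinct nodes;
- a set $F$ of undirected *free edges*;
- supplies $b\in\mathbb Z^V$, written in binary;
- integer costs $0\le c_a\le2^{\sqrt n}$ for $a\in A$.

For $x\in\mathbb Z^A$, let $\partial x(v)$ be the outflow minus the inflow at $v$. A *flow* is a vector $x\in\mathbb Z_{\ge0}^A$ with $\partial x=b$. It is a *solution* if $(V,F\cup\operatorname{supp}x)$ is connected. Connectivity always ignores directions. Let $\mathrm{OPT}$ be the least cost $c\cdot x$ of a solution, or $\infty$ if there is none.

**Theorem 3.** For an instance $I$ of Connected Transshipment, $\mathrm{OPT}$ can be computed deterministically in time $2^{O(\eta(n))}+|I|^{O(1)}$ and polynomial space.

*Proof of Theorem 2 from Theorem 3.* Replace each vertex $v$ by three nodes $v^+,v^-,v^0$, with supplies $u_v$, $-l_v$ and $l_v-u_v$, respectively. Add zero-cost arcs $v^+v^0$ and $v^-v^0$, and free edges on the same two pairs. Replace each original arc $vw$ by $v^+w^-$, keeping its cost.

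Suppose the original arcs carry $p_v^+$ units out of $v$ and $p_v^-$ units into $v$. The equations at $v^+$ and $v^-$ say
$$x_{v^+v^0}=u_v-p_v^+,\qquad x_{v^-v^0}=p_v^--l_v.$$
The equation at $v^0$ then says $p_v^+=p_v^-$. Nonnegativity says that this number lies in $[l_v,u_v]$.

Solutions therefore correspond to connected Eulerian multidigraphs with permitted degrees. By Euler's theorem these are the arc multisets of the required closed walks. Costs are preserved, and there are $3k$ nodes. ∎

*Proof of Theorem 1 from Theorem 2.* As in [6], we compute the order and the value of $\mathrm{ham}$ bottom-up along the expression. Both are 1 for a single vertex.

Let $H=Q(G_1,\dots,G_h)$, and put $l_i=\mathrm{ham}(G_i)$ and $u_i=|V(G_i)|$. Since paths can be split, $G_i$ has a partition into exactly $p$ paths if and only if $l_i\le p\le u_i$.

Given a Hamiltonian cycle of $H$, contract its maximal subpaths inside the $G_i$. This gives a closed walk in $Q$ that visits each $i$ between $l_i$ and $u_i$ times. Conversely, suppose such a walk visits $i$ exactly $p_i$ times. Replacing those visits by the members of a partition of $G_i$ into $p_i$ paths gives a Hamiltonian cycle. So Theorem 2, with zero costs, decides Hamiltonicity. Undirected graphs on fewer than three vertices are handled directly.

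To compute $\mathrm{ham}(H)$, add a vertex $0$ to $Q$, with arcs to and from all other vertices and bounds $[1,|V(H)|]$. Give cost 1 to the arcs leaving $0$, and cost 0 to all others. Cut a closed walk at its visits to $0$ and apply the same correspondence. This shows that a permitted walk of cost $p$ exists exactly when $H$ has a partition into $p$ paths.

There are fewer than $|V(G)|$ substitutions. Each needs at most two calls to Theorem 2, with at most $k+1$ vertices and numbers at most $|V(G)|$. ∎

The rest of the paper proves Theorem 3. From now on, $n$ is the number of nodes.

## 3. Small numbers, few arcs and small degrees

We may replace $F$ by a spanning forest of $(V,F)$. We may also assume that $n$ exceeds any fixed constant. For bounded $n$, try every $T\subseteq A$ such that $F\cup T$ connects $V$, and find a cheapest flow that is at least 1 on $T$.

A *link* is an arc or a free edge. For a set $S$ of links, $[S]\in\{0,1\}^A$ is the indicator vector of its arcs. Let $\Pi$ be a partition of the set of endpoints of $S$. We say that $S$ *joins* $\Pi$ if the graph formed by $S$ becomes connected when each class of $\Pi$ is identified to one vertex.

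**Lemma 4** (after [8]). In polynomial time we can either conclude that $\mathrm{OPT}=\infty$, or replace $b$ by a vector $b'$ with $\|b'\|_\infty\le n^2$, changing $\mathrm{OPT}$ by a known additive constant.

*Proof.* Compute a minimum-cost flow $x^\circ$, ignoring connectivity. If there is none, then $\mathrm{OPT}=\infty$.

Suppose $x$ is an optimal solution. Since $\partial(x-x^\circ)=0$, cycle decomposition gives $x-x^\circ=\sum_jg_j$. Here $g_j\in\{0,\pm1\}^A$ and $\partial g_j=0$, and every nonzero entry of $g_j$ has the sign of the corresponding entry of $x-x^\circ$.

Adding any subfamily of the $g_j$ to $x^\circ$ gives a vector coordinatewise between $x^\circ$ and $x$, hence a flow. In particular, $c\cdot g_j\ge0$ for every $j$.

Choose $T\subseteq\operatorname{supp}x$ with $|T|\le n-1$ such that $F\cup T$ connects $V$. For each $a\in T$ with $x_a^\circ=0$, select an index $j$ with $g_j(a)=1$. Let $J$ be the set of selected indices, and put $\hat x=x^\circ+\sum_{j\in J}g_j$. Then $\hat x$ is positive on $T$ and costs no more than $x$. So it is an optimal solution with $\|\hat x-x^\circ\|_\infty\le n-1$.

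Put $f_a=\max(x_a^\circ-n,0)$ and $b'=b-\partial f=\partial(x^\circ-f)$. All entries of $x^\circ-f$ lie in $[0,n]$, so $\|b'\|_\infty\le n^2$.

Adding $f$ to a solution for $b'$ gives a solution for $b$. Conversely, $\hat x-f$ is nonnegative and has the same support as $\hat x$, so it is a solution for $b'$. The two optima therefore differ by $c\cdot f$. ∎

The next proof follows the scheme of [1, 7], using the rank argument of [4].

**Lemma 5.** In time $2^{O(n/\log n)}$ and polynomial space we can list subsets of $A$, each of size $O(n\log^2n)$, with the following property. If $\mathrm{OPT}<\infty$, one of them contains the support of an optimal solution.

*Proof.* Number the arcs $a_1,a_2,\dots$. Order $\mathbb Z^A$ by comparing the tuples $(c\cdot x,x_{a_1},x_{a_2},\dots)$ lexicographically. This total order $\prec$ is invariant under translation and well-orders $\mathbb Z_{\ge0}^A$. Assume that a solution exists, and let $x^*$ be the least one. It is optimal.

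Put $r=\lceil n/\log^2n\rceil$. The *type* of an $r$-element set $R\subseteq A$ is its multiset of tails together with its multiset of heads. The type determines $\partial[R]$ and the endpoint set of $R$.

Call $R$ *canonical* if there is a partition $\Pi$ of its endpoints such that $R$ joins $\Pi$, but no set $R'$ of the same type with $[R']\prec[R]$ does. Let $\mathcal C$ be the family of canonical sets.

*Claim 1: every $r$-element subset $R$ of $\operatorname{supp}x^*$ is canonical.*

Consider the graph $(V,F\cup\operatorname{supp}(x^*-[R]))$, and partition the endpoints of $R$ according to its components. Call this partition $\Pi$. Adding $R$ makes the graph connected. Hence every component contains an endpoint of $R$, and $R$ joins $\Pi$.

If a set $R'$ of the same type also joins $\Pi$, then $x^*-[R]+[R']$ is a solution. The choice of $x^*$ gives $[R]\preceq[R']$. This proves Claim 1.

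*Claim 2: $|\mathcal C|<d^r$, where $d=\lceil(4en/r)^2\rceil$.*

Fix a type, its endpoint set $U$, and a node $v_0\in U$. We define vectors over $\mathbb F_2$ indexed by the subsets of $U$ that contain $v_0$. Let $\alpha_R$ indicate the subsets that no arc of $R$ enters or leaves. Let $\omega_\Pi$ indicate the subsets that are unions of classes of $\Pi$.

If $R$ has $\kappa$ components after the classes of $\Pi$ are identified, exactly $2^{\kappa-1}$ subsets satisfy both conditions. Thus $\langle\alpha_R,\omega_\Pi\rangle=1$ if and only if $R$ joins $\Pi$.

List the canonical sets of this type in increasing order as $R_1,\dots,R_t$, with witnesses $\Pi_1,\dots,\Pi_t$. The matrix $(\langle\alpha_{R_j},\omega_{\Pi_i}\rangle)_{i,j}$ is triangular with unit diagonal. Therefore $t\le2^{|U|-1}<4^r$. There are at most $\binom{n+r-1}{r}^2\le(2en/r)^{2r}$ types, which proves Claim 2.

*The list.* For $Z\subseteq A$, let $\mathcal C_Z$ consist of the canonical sets containing $Z$. For every $Z$ with $|Z|<r$, output $Z$. If $\mathcal C_Z\ne\emptyset$, also output
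$$A_Z=\{a\in A:\ |\mathcal C_{Z\cup\{a\}}|\ge|\mathcal C_Z|/d\}.$$
Since $\sum_a|\mathcal C_{Z\cup\{a\}}|=r|\mathcal C_Z|$, we have $|A_Z|\le rd=O(n\log^2n)$. Also $Z\subseteq A_Z$.

If $|\operatorname{supp}x^*|<r$, the support itself is listed. Otherwise start with $Z=\emptyset$. While some arc of $\operatorname{supp}x^*$ lies outside $A_Z$, add it to $Z$. Each step divides $|\mathcal C_Z|$ by more than $d$. After $r$ steps, Claim 2 would give $|\mathcal C_Z|<1$, contrary to Claim 1. So the process stops with $|Z|<r$ and $\operatorname{supp}x^*\subseteq A_Z$. By Claim 1, $\mathcal C_Z\ne\emptyset$, so $A_Z$ is listed.

All membership tests and counts can be done by enumerating sets of at most $r$ arcs and partitions of at most $2r$ nodes. This takes time $n^{O(r)}=2^{O(n/\log n)}$ and polynomial space. ∎

Call an instance on $n$ nodes *reduced* if $\|b\|_\infty\le n^2$ and every node is incident with at most $\lceil\log^2n\rceil+6$ links.

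**Lemma 6.** An instance with $\|b\|_\infty\le n^2$ and $O(n\log^2n)$ links can be turned, in polynomial time, into a reduced instance with $\Theta(n)$ nodes and the same optimum.

*Proof.* Put $D=\lceil\log^2n\rceil$. Replace each node $v$ by a row of $\max(1,\lceil\deg(v)/D\rceil)$ copies. Distribute its links so that each copy receives at most $D$. Join consecutive copies by a free edge and two opposite zero-cost arcs. Give the first copy supply $b(v)$ and the others supply 0.

The new number of nodes is at least $n$ and is $O(n)$. The bounds on degrees, supplies and costs therefore hold.

Contracting the rows turns a new solution into an old one of the same cost. Conversely, an old solution leaves imbalances that sum to zero on each row. These can be corrected along the row at no cost. ∎

## 4. Double tilings

Let $\Gamma$ be a graph with vertex set $V$, $|V|=n$, and maximum degree at most $\Delta$. Let $\Sigma$ be an alphabet and $s$ a positive integer.

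A *piece* is a nonempty set of at most $s$ vertices that induces a connected subgraph. A *tile* $(P,\lambda)$ is a piece $P$ with a labelling $\lambda:P\to\Sigma$. We are given two *price functions* $\varphi_1,\varphi_2$ from tiles to $\{0,\dots,K\}\cup\{\infty\}$.

A *double tiling* consists of one labelling $\lambda:V\to\Sigma$ and two partitions $\mathcal P_1,\mathcal P_2$ of $V$ into pieces. Its price is
$$\sum_{i=1}^2\ \sum_{P\in\mathcal P_i}\varphi_i(P,\lambda|_P).$$

**Lemma 7.** Suppose that $\Delta,|\Sigma|,s\le\log^{O(1)}n$, that $K\le2^{O(\sqrt n)}$, and that prices can be evaluated in time $n^{O(1)}$. Then the least price of a double tiling can be computed deterministically in time $2^{O(\eta(n))}$ and polynomial space.

*Proof.* We express double tilings as multisets of walks, compress these multisets, and check them with a CSP.

**Step 1: certificates.** A *word* consists of a *kind* $i\in\{1,2\}$ and a sequence of *letters*
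$$(v_1,\tau_1),\dots,(v_L,\tau_L).$$
We require that $L=2^j\le4s$ for an integer $j\ge0$, called the *level*. Consecutive vertices must be equal or adjacent in $\Gamma$. Each *tag* $\tau_t$ lies in $\Sigma\cup\{*\}$.

A word *spells* the tile $(P,\lambda)$ if its vertex set is $P$ and each $v\in P$ occurs exactly once with a tag other than $*$, that tag being $\lambda(v)$. A word spells at most one tile. If a word of kind $i$ spells a tile, its price is the $\varphi_i$-price of that tile.

Every tile is spelled by a word with fewer than $4|P|$ letters. To see this, traverse a spanning tree of $\Gamma[P]$ depth-first, using $2|P|-1$ letters. Tag first visits by their labels and later visits by $*$. Pad to a power of two by repeating the last vertex with tag $*$.

A word of positive level has two halves, which are words of the same kind. For a multiset $X$ of words, let $\mathsf h(X)$ be the multiset of all halves of its words of positive level. Call a finite multiset $X$ a *certificate* if:

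- **(C1)** $\mathsf h(X)\subseteq X$ as multisets, and every word in $X-\mathsf h(X)$ spells a tile.
- **(C2)** For each vertex $v$ and each kind, $X$ contains exactly one one-letter word $(v,\tau)$ of that kind with $\tau\ne*$, counted with multiplicity. The tags for the two kinds agree.

The price of $X$ is the total price of the words in $X-\mathsf h(X)$.

*Every certificate gives a double tiling of the same price.* Put $R=X-\mathsf h(X)$. The map $\mathsf h$ is additive and lowers levels, so $X=R+\mathsf h(X)$ implies
$$X=R+\mathsf h(R)+\mathsf h^2(R)+\cdots.\tag{1}$$
Hence the one-letter words of $X$ are exactly the letters of the words in $R$, with their kinds and multiplicities. By (C2), the tiles of each kind spelled by $R$ partition $V$, and the two labellings agree.

*Every double tiling gives a certificate of the same price.* Let $R$ contain one word for each tile, constructed as above, and define $X$ by (1). Then $X-\mathsf h(X)=R$, and (C1) and (C2) hold. This certificate has two further properties:

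- **(B1)** It has at most $8n/2^j$ words of level $j$. They occupy disjoint segments of the words in $R$, whose total length is below $8n$.
- **(B2)** Each vertex occurs in at most $16s$ of its words. A vertex occurs in two words of $R$, and each of these contributes fewer than $8s$ words to (1).

**Step 2: encoding.** Partition $V$ into $z=\lceil n^{1/4}\rceil$ nonempty blocks $V_1,\dots,V_z$, each of size at most $\lceil n^{3/4}\rceil$.

For $j\ge1$, let $\mathcal W_{pqj}$ be the set of level-$j$ words that start in $V_p$ and whose second half starts in $V_q$. Put the one-letter words starting in $V_p$ into $\mathcal W_{pp0}$, and let $\mathcal W_{pq0}=\emptyset$ for $p\ne q$. Every word belongs to exactly one of these sets.

Number each $\mathcal W_{pqj}$ lexicographically, starting from 0. A word can be recovered from its number in polynomial time, one letter at a time. Indeed, the number of words in $\mathcal W_{pqj}$ with a given kind and prefix is computable by dynamic programming over the position and the current vertex.

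Suppose the words of $X$ in $\mathcal W_{pqj}$ have numbers $\rho_1\le\rho_2\le\cdots$, and put $\rho_0=0$. Encode them by the sequence of gaps $\rho_t-\rho_{t-1}$. Write a gap $g$ as the Elias gamma code of $g+1$, which is prefix-free and has length at most $1+2\log(1+g)$. Call the resulting binary string $\sigma_{pqj}$.

We bound the lengths of these strings when $X$ satisfies (B1) and (B2). Fix a level $j$, and put
$$L=2^j,\qquad\beta=(\Delta+1)(|\Sigma|+1),\qquad U=2n\beta^L,\qquad M=8n/L.$$
There are at most $U$ possible words on this level. So its gaps, taken over all $p$ and $q$, sum to at most $U$. By (B1) there are at most $M$ gaps.

The logarithm is concave, and $t\log(1+U/t)$ is increasing in $t$. Hence the total length on this level is at most
$$M+2M\log(1+U/M)=\frac{8n}{L}\Bigl(1+2\log\bigl(1+L\beta^L/4\bigr)\Bigr)=O(n\log\beta).$$
There are $O(\log\log n)$ levels, and $\log\beta=O(\log\log n)$. So, for a suitable constant $C$,
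$$\sum_{p,q,j}|\sigma_{pqj}|\le Cn(\log\log n)^2.\tag{2}$$

A single gap takes $O(\log U)=\log^{O(1)}n$ bits. Every word in $\mathcal W_{pqj}$ or $\mathcal W_{qpj}$ contains a vertex of $V_p$. By (B2), for every $p$ and all large $n$,
$$\sum_{q,j}\bigl(|\sigma_{pqj}|+|\sigma_{qpj}|\bigr)\le n^{3/4}\log^{O(1)}n\le n^{4/5}.\tag{3}$$

**Step 3: the CSP.** Enumerate all choices of string lengths satisfying (2) and (3), and all *budgets* $B_1,\dots,B_z\in\{0,\dots,2nK\}$. The number of choices is
$$2^{O(z^2\log n\log\log n+z\sqrt n)}=2^{O(n^{3/4})}.$$
For each choice, create a Boolean variable for every bit of every string. Add one dummy variable for each vertex.

There is one constraint for each block $V_p$. Its scope consists of the strings $\sigma_{pqj}$ and $\sigma_{qpj}$ for all $q,j$, and the dummy variables of $V_p$, which it ignores. It rejects if one of these strings is not a valid encoding.

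Otherwise the constraint can determine the multiplicity, in both $X$ and $\mathsf h(X)$, of every word starting in $V_p$. Such a word lies in a set $\mathcal W_{pqj}$. It can be a first half only of words in sets $\mathcal W_{pq'j'}$, and a second half only of words in sets $\mathcal W_{q'pj'}$. The constraint checks:

1. condition (C1) for the words starting in $V_p$;
2. condition (C2) for the vertices of $V_p$;
3. that the words of $X-\mathsf h(X)$ starting in $V_p$ have total price at most $B_p$.

Only polynomially many words have nonzero multiplicity, so this takes polynomial time.

A satisfying assignment encodes a certificate of price at most $\sum_pB_p$. Conversely, a double tiling of finite price has at most $2n$ tiles. By Steps 1 and 2, it satisfies one of the enumerated CSPs with $\sum_pB_p$ equal to its price. The answer is therefore the least value of $\sum_pB_p$ over the satisfiable CSPs, or $\infty$ if there are none.

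Each CSP has $N$ variables, where $n\le N=O(n(\log\log n)^2)$. Each variable occurs in at most two constraints. Each scope has size at most $n^{4/5}+\lceil n^{3/4}\rceil\le N^{9/10}$ for large $n$. Theorem A solves each CSP in time $2^{O(\eta(n))}$. Processing them one at a time uses polynomial space. ∎

## 5. From flows to double tilings

**Lemma 8.** The optimum of a reduced instance can be computed deterministically in time $2^{O(\eta(n))}$ and polynomial space.

*Proof.* Put $\theta=\lceil\log^2n\rceil$, $\Delta=\theta+6$ and $s=\Delta\theta$. We may assume $s<n$. Let $\Gamma$ be the simple undirected graph underlying the links, and number the links at each node.

Use the alphabet
$$\Sigma=\{-\Delta,\dots,\Delta\}\times\{0,\dots,\Delta\},$$
and write $\lambda(v)=(\delta(v),\pi(v))$. The entry $\delta(v)$ will be the net outflow of the connecting tree at $v$. The entry $\pi(v)$ names a link at $v$. It names no link if it is 0 or exceeds the number of links at $v$.

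**Hints.** A *hint* $(S^\circ,\Pi,y^\circ)$ consists of:

- a nonempty set $S^\circ$ of at most $n/\theta$ links;
- a partition $\Pi$ of their endpoints such that $S^\circ$ joins $\Pi$;
- a vector $y^\circ\in\{0,\dots,n^4\}^A$ with at most $n/\theta$ nonzero entries.

There are $n^{O(n/\theta)}=2^{O(n/\log n)}$ hints.

**Prices.** Fix a hint. For a tile $(P,\lambda)$, let $S_P$ be the set of links named by $\pi(v)$ for $v\in P$. Put $\varphi_1(P,\lambda)=c\cdot[S_P]$ if the following conditions hold, and $\infty$ otherwise:

- **(i)** All links of $S_P$ have both ends in $P$, and they connect $P$.
- **(ii)** $P$ contains a class of $\Pi$, and every class that meets $P$ is contained in $P$.
- **(iii)** $\partial([S_P]+[S^\circ])(v)=\delta(v)$ for all $v\in P$.

Let $\varphi_2(P,\lambda)$ be the least cost of a vector $y_P\in\mathbb Z_{\ge0}^A$, supported on arcs with both ends in $P$, such that
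$$\partial(y_P+y^\circ)(v)=b(v)-\delta(v)\qquad\text{for all }v\in P.\tag{4}$$
If there is no such vector, the price is $\infty$.

Evaluating $\varphi_2$ is a minimum-cost flow problem with supplies of size $n^{O(1)}$. So both prices can be evaluated in time $n^{O(1)}$, and their finite values are at most $n^{O(1)}2^{\sqrt n}$. Lemma 7 therefore applies to each hint. It remains to prove
$$\mathrm{OPT}=\min_{\text{hints}}\Bigl(c\cdot([S^\circ]+y^\circ)+\text{least price of a double tiling}\Bigr).\tag{5}$$

**Proof of "$\le$" in (5).** Take a hint and a double tiling of finite price. Choose vectors $y_P$ attaining the prices of the pieces in $\mathcal P_2$, and put
$$t=[S^\circ]+\sum_{P\in\mathcal P_1}[S_P],\qquad y=y^\circ+\sum_{P\in\mathcal P_2}y_P.$$
Each term indexed by $P$ is supported inside $P$. Thus (iii) gives $\partial t=\delta$, and (4) gives $\partial y=b-\delta$. So $x=t+y$ is a flow. Its cost is $c\cdot([S^\circ]+y^\circ)$ plus the price of the double tiling.

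The graph $(V,F\cup\operatorname{supp}x)$ contains $S^\circ$ and every $S_P$ with $P\in\mathcal P_1$. By (i), each piece of $\mathcal P_1$ lies in a single component of this graph. By (ii), so does each class of $\Pi$. Since $S^\circ$ joins $\Pi$, all classes lie in the same component. Every piece of $\mathcal P_1$ contains a class, so the graph is connected. Hence $x$ is a solution.

**Proof of "$\ge$" in (5).** Suppose $x$ is an optimal solution. Choose a spanning tree $S$ of links in $F\cup\operatorname{supp}x$.

The vector $x-[S]$ is a nonnegative flow for the supplies $b-\partial[S]$. Let $y$ be an integral minimum-cost flow for these supplies whose support is a forest. Then $[S]+y$ is an optimal solution, and every entry of $y$ is at most $n^3+2n\le n^4$. Since the links connect $V$, we can extend $\operatorname{supp}y$ to a spanning tree $Y$ of links.

Any tree on $V$ of maximum degree at most $\Delta$ can be cut into parts of size at most $s$ by deleting at most $n/\theta$ links. To do so, root the tree. While at least $\theta$ nodes remain, split off a minimal rooted subtree with at least $\theta$ nodes. It has at most $1+\Delta(\theta-1)\le s$ nodes. Any remainder has fewer than $\theta$ nodes and forms the last part.

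Cut $S$ and $Y$ in this way, obtaining partitions $\mathcal P_1$ and $\mathcal P_2$ into pieces. Define:

- $S^\circ$ as the set of links deleted from $S$;
- $\Pi$ as the partition of their endpoints according to $\mathcal P_1$;
- $y^\circ$ as the restriction of $y$ to the arcs deleted from $Y$.

Since $s<n$, the partition $\mathcal P_1$ has at least two pieces. As $S$ is connected, each piece contains an endpoint of $S^\circ$, and $S^\circ$ joins $\Pi$. So we have a hint, and (ii) holds for every piece of $\mathcal P_1$.

Put $\delta=\partial[S]$. Root each component of $S\setminus S^\circ$. Let $\pi(v)$ name the link from $v$ to its parent, with $\pi(v)=0$ at the roots. For $P\in\mathcal P_1$, the set $S_P$ then consists of the links of $S$ inside $P$. Conditions (i) and (iii) hold, and the $\varphi_1$-prices sum to $c\cdot([S]-[S^\circ])$.

For $P\in\mathcal P_2$, the restriction of $y$ to the arcs inside $P$ satisfies (4). So the $\varphi_2$-prices sum to at most $c\cdot(y-y^\circ)$.

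The right side of (5) is therefore at most $c\cdot([S]+y)=\mathrm{OPT}$. ∎

*Proof of Theorem 3.* Apply Lemma 4. The remaining instance has size $n^{O(1)}$. For each arc set listed by Lemma 5, delete all other arcs, apply Lemma 6, and compute the optimum by Lemma 8.

Deleting arcs cannot decrease the optimum, and if the optimum is finite, one listed set preserves it. So we return the least value found, plus the constant from Lemma 4. The total time is
$$|I|^{O(1)}+2^{O(n/\log n)}\cdot2^{O(\eta(n))}=|I|^{O(1)}+2^{O(\eta(n))}.$$
All lists are generated one item at a time, so the space is polynomial. ∎

This completes the proofs of Theorems 1 and 2.

**Remark.** Theorem A is used only at the end of Lemma 7. Independently of it, the argument reduces each substitution of width $k$ to $2^{O(k/\log k)}$ CSPs with $O(k(\log\log k)^2)$ variables, each occurring in at most two constraints.
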